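\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of the stability criterion for ALF instantons]{A short proof of the stability criterion for ALF instantons with a bounded Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozuch showed that, on a Ricci-flat ALF four-manifold with a nonzero bounded Killing field, linear stability is equivalent to the vanishing of one half of the Weyl tensor. We give a short proof which takes place in $L^2$ and needs neither weighted Fredholm theory nor a twist potential.

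The destabilizing tensor is the transverse-traceless projection of an explicit compactly supported tensor. The projection commutes with the Lichnerowicz operator, so it never has to be computed. The sign of the energy comes from the positivity of the heat kernel.
\end{abstract}

\maketitle

\section{Introduction}

A gravitational instanton is a complete Ricci-flat four-manifold with decaying curvature \cite{Hawking}. The problem of deciding which ones are stable goes back to the negative mode of the Riemannian Schwarzschild metric \cite{GPY}. Locally hyperk\"ahler metrics have no such mode \cite{HP,DWW}, and one would like to know whether this characterizes them.

Biquard and Ozuch \cite{BO} proved instability for the Hermitian, non-K\"ahler ALF instantons. Ozuch \cite{Oz} then answered the question for all ALF metrics with a bounded Killing field, a class which contains the non-Hermitian examples of Li and Sun \cite{LS}. This article gives a simpler proof of his theorem.

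\subsection{Stability of ALF metrics}

We use the ALF condition of \cite[Definition~1.1]{BG} and \cite{Oz}. The manifold $M$ is connected, and the complement of a compact set is $(r_0,\infty)\times L$, where $L$ is a circle bundle over $\mathbb S^2$ or a finite quotient of one. On $L$ one is given a one-form $\eta$ and a vector field $T$, with $\eta(T)=1$ and $\iota_Td\eta=0$, and a $T$-invariant transverse metric $\gamma$ of curvature $1$. The orbits of $T$ may fail to close. One requires
\begin{equation}\label{eq:ALF}
 |\nabla_b^j(g-b)|_b\leqslant C_jr^{-1-j}\quad(j\geqslant0),
 \qquad\text{where}\quad b=dr^2+r^2\gamma+\eta^2.
\end{equation}
We extend $r$ to a smooth positive function on $M$.

On symmetric two-tensors, put $(\mathring{\Rm}\,k)_{ij}=R_{ipjq}k^{pq}$ and
\[
 \cE k=\nabla^*\nabla k-2\mathring{\Rm}\,k,\qquad
 \cQ(k)=\int_M\bigl(|\nabla k|^2-2\langle\mathring{\Rm}\,k,k\rangle\bigr)\,dv.
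\]
A Ricci-flat ALF metric is \emph{linearly unstable} if $\cQ(k)<0$ for some smooth $k$ of finite energy which is transverse-traceless (TT), that is, $\tr k=0$ and $\delta k=0$. Otherwise it is \emph{linearly stable}.

Finite energy means $\nabla k\in L^2$ and $k/r\in L^2$. This is the natural domain of $\cQ$ \cite[Section~7]{Delay}, and it makes explicit the decay understood in \cite{Oz}. By Hardy's inequality, it contains every tensor with $\nabla k\in L^2$ which tends to zero at infinity. Our destabilizing tensors will have $k,\nabla k,\cE k\in L^2$ and $\cQ(k)=\int_M\langle\cE k,k\rangle\,dv$.

\subsection{The criterion}

\begin{theorem}[Ozuch \cite{Oz}]\label{thm:main}
Let $(M^4,g)$ be a complete oriented Ricci-flat ALF manifold with a nonzero bounded Killing field $K$. Then $g$ is linearly stable if and only if $W^+\equiv0$ or $W^-\equiv0$.
\end{theorem}

As a by-product, the theorem remains true when stability is tested only on compactly supported TT tensors; see Corollary~\ref{cor:compact}.

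\subsection{Idea of the proof}

Write $(\alpha\circ\beta)_{ij}=\alpha_i{}^p\beta_{jp}$ and $|\alpha|^2=\frac12\alpha_{ij}\alpha^{ij}$ for two-forms, and set
\[
 \kappa=K^\flat,\quad V=|K|^2,\quad F=d\kappa,\quad F^\pm=\tfrac12(F\pm*F),\quad
 \sigma_\pm=\iota_KF^\pm,\quad S=F\circ F-\tfrac12|F|^2g.
\]
Our signs are $(\delta k)_j=-\nabla^ik_{ij}$ and $\Delta=\nabla^*\nabla$, and $R_{ijij}$ is a sectional curvature. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. The notation $A=\cO(r^a)$ always includes derivatives: it means $|\nabla^jA|\leqslant C_jr^{a-j}$ on the end for all $j\geqslant0$. Put $\rho=r^2/2$ and $\zeta_R=\zeta(r/R)$, where $\zeta$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

For a suitable constant $c$, the explicit tensor
\begin{equation}\label{eq:h}
 h=\kappa\otimes\kappa+c^2(\nabla^2\rho-g)
\end{equation}
decays like $1/r$. It need not be TT, but $\cE h$ equals the TT tensor $-S$ up to a Hessian and a multiple of $g$. The $L^2$-orthogonal projection $\Pi$ onto TT tensors kills these two terms and commutes with $\cE$. Formally, then, $\cQ(\Pi h)=(\Pi\cE h,h)=-(S,h)$. A cutoff makes this rigorous and leads to
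\begin{equation}\label{eq:formula}
 \lim_{R\to\infty}\cQ\bigl(\Pi(\zeta_Rh)\bigr)
 =-2(\sigma_+,\sigma_-)
 =-2\int_0^\infty\bigl(e^{-t\Delta}|F^+|^2,|F^-|^2\bigr)\,dt.
\end{equation}
The right-hand side is negative unless $F^+$ or $F^-$ vanishes identically.

\subsection{Comparison with the original proof}

The geometric input is due to Ozuch: the direction $\kappa\otimes\kappa$, its cancellation against $\nabla^2\rho-g$ at infinity, and the pairing with the Maxwell stress $S$. The local identities of Section~\ref{sec:local} are classical or come from \cite{Oz}, and we reprove them.

What we remove is the global analysis. The proof in \cite{Oz} rests on three constructions.
\begin{itemize}
\item A solution of $\Delta u=V+2$ with prescribed quadratic growth puts the test tensor in TT gauge. It comes from the Fredholm theory in weighted H\"older spaces of \cite{KO}. Lemma~\ref{lem:projection} makes this equation unnecessary.
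\item A global twist potential is obtained from the same Fredholm theory and a vanishing theorem of \cite{BG}. The sign then follows from the maximum principle for Ernst potentials, as in \cite{AADNS}. Proposition~\ref{prop:sign} is a heat kernel form of this positivity, for which no potential has to exist.
\item The asymptotics of $K$ are extracted from the proof of \cite[Proposition~B.2]{AADNS}, combined with the observation that orbits of $K$ cannot escape to infinity. We keep that observation and replace the rest by a direct estimate in Appendix~\ref{sec:end}.
\end{itemize}
No result about ALF manifolds is quoted below. We do not discuss the static and higher-dimensional theorems of \cite{Oz}.

\section{The projection onto TT tensors}\label{sec:projection}

From now on $(M,g,K)$ is as in Theorem~\ref{thm:main}. The following estimates are read off from \eqref{eq:ALF} at the start of Appendix~\ref{sec:end}:
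\[
 \Rm=\cO(r^{-3}),\qquad d\rho=\cO(r),\qquad
 \zeta_R=\cO(1)\ \text{uniformly in $R$},\qquad dv\asymp r^2\,dr\,dv_L.
\]

We use two standard facts about complete connected manifolds.
\begin{itemize}
\item[(A)] The operator $\nabla^*\nabla$ on compactly supported smooth tensors is essentially self-adjoint \cite[Section~2]{Strichartz}. So is $D=\nabla^*\nabla+B$, for any bounded symmetric endomorphism field $B$. Consequently, the domain of its closure consists of all $v\in L^2$ with $Dv\in L^2$ as a distribution. Such $v$ satisfy $\nabla v\in L^2$ and $(Dv,v)=\|\nabla v\|^2+(Bv,v)$.
\item[(B)] For $t>0$, the operator $e^{-t\Delta}$ on functions has a strictly positive kernel \cite[Chapters~7--8]{Grigoryan}.
\end{itemize}
Since $\Ric=0$, we have $\Delta=d\delta+\delta d$ on one-forms, $\cE g=0$, and Lichnerowicz's commutation rules \cite{Lichnerowicz}
\begin{equation}\label{eq:commute}
 \tr\cE k=\Delta\tr k,\qquad \delta\cE k=\Delta\delta k,\qquad
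 \cE\nabla^2f=\nabla^2\Delta f.
\end{equation}

Let $\cT$ be the closed subspace of symmetric two-tensors in $L^2$ which are TT in the sense of distributions, and let $\Pi$ be the orthogonal projection onto $\cT$.

\begin{lemma}\label{lem:projection}
The projection $\Pi$ preserves the domain of $\cE$ and commutes with $\cE$. Moreover, $\Pi(\phi g)=0$ if $\phi\in L^2$, and $\Pi\nabla^2f=0$ if $f$ is smooth and $df,\nabla^2f\in L^2$.
\end{lemma}

\begin{proof}
The curvature is bounded, so $G=(\cE+\lambda)^{-1}$ is bounded and self-adjoint for large $\lambda>0$. Let $k\in\cT$. By (A), $\tr Gk$ and $\delta Gk$ lie in $L^2$. By \eqref{eq:commute} they are annihilated by $\Delta+\lambda$, so they vanish, again by (A). Thus $G$ preserves $\cT$, and therefore also $\cT^\perp$. This means that $\Pi G=G\Pi$, which is the first assertion.

Pure trace tensors are orthogonal to $\cT$. So are the symmetric parts of $\nabla(\zeta_R\,df)$, and these converge to $\nabla^2f$ in $L^2$.
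\end{proof}

\section{Local identities for a Killing field}\label{sec:local}

The Killing equation and the usual formula for its derivative \cite[Theorem~1.81]{Besse} read
\begin{equation}\label{eq:Kostant}
 \nabla_i\kappa_j=\tfrac12F_{ij},\qquad \nabla_i\nabla_j\kappa_l=K^pR_{pijl}.
\end{equation}
Tracing the second identity gives $\Delta\kappa=0$ and $\delta F=0$. Hence $F^+$ and $F^-$ are closed and coclosed.

\begin{lemma}\label{lem:local}
The tensor $S$ is TT, and
\begin{gather}
 \Delta V=-|F|^2,\qquad \cE(\kappa\otimes\kappa)=\nabla^2V-F\circ F,\label{eq:Ekk}\\
 S(K,K)=2\langle\sigma_+,\sigma_-\rangle,\qquad d\sigma_\pm=0,\qquad
 \delta\sigma_\pm=|F^\pm|^2.\label{eq:sigma}
\end{gather}
\end{lemma}

\begin{proof}
The product rule and \eqref{eq:Kostant} give
\[
 \nabla^2V=\tfrac12F\circ F-2\mathring{\Rm}(\kappa\otimes\kappa),\qquad
 \nabla^*\nabla(\kappa\otimes\kappa)=-\tfrac12F\circ F.
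\]
Since $\tr(F\circ F)=2|F|^2$, we obtain \eqref{eq:Ekk} and $\tr S=0$. From $\delta F=0$ and $dF=0$ we get
$\nabla^i(F_i{}^pF_{jp})=F^{ip}\nabla_iF_{jp}=\frac12\nabla_j|F|^2$, that is, $\delta S=0$.

Self-dual and anti-self-dual forms commute as endomorphisms, and $F^\pm\circ F^\pm=\frac12|F^\pm|^2g$. Hence $S=2F^+\circ F^-$, which gives the value of $S(K,K)$. The flow of $K$ preserves $F^\pm$, so $d\sigma_\pm=\mathcal L_KF^\pm=0$. Finally,
$\delta\sigma_\pm=-\nabla^j(K^iF^\pm_{ij})=\frac12F^{ij}F^\pm_{ij}=|F^\pm|^2$.
\end{proof}

\begin{lemma}\label{lem:half-flat}
For either sign, $F^\pm\equiv0$ implies $W^\pm\equiv0$.
\end{lemma}

\begin{proof}
The curvature operator is $W^+\oplus W^-$, so \eqref{eq:Kostant} gives $\nabla_XF^\pm=2W^\pm\bigl((\kappa\wedge X^\flat)^\pm\bigr)$. Where $K\neq0$, the forms $(\kappa\wedge X^\flat)^\pm$ span $\Lambda^\pm$. Such points are dense, because a Killing field vanishing on an open set is zero.
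\end{proof}

\section{The energy formula and proof of the main theorem}\label{sec:proof}

\subsection{Energy of the projected tensor}

All we need to know about $K$ at infinity is the following statement, proved in Appendix~\ref{sec:end}.

\begin{proposition}\label{prop:decay}
Suppose $F\not\equiv0$. Then $\nabla K$ and $\nabla^3\rho$ are $\cO(r^{-2})$, and there is a constant $c$ for which the tensor \eqref{eq:h} satisfies $h=\cO(r^{-1})$.
\end{proposition}

In particular $\sigma_\pm=\cO(r^{-2})$ and $S=\cO(r^{-4})$. Note that any tensor which is $\cO(r^{-2})$ lies in $L^2$ with all its derivatives. The next two propositions are the two equalities of \eqref{eq:formula}.

\begin{proposition}\label{prop:energy}
Suppose $F\not\equiv0$. Then $k_R=\Pi(\zeta_Rh)$ is a smooth TT tensor with $k_R,\nabla k_R,\cE k_R\in L^2$, and $\cQ(k_R)\to-2(\sigma_+,\sigma_-)$ as $R\to\infty$.
\end{proposition}

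\begin{proof}
By Lemma~\ref{lem:projection}, $\cE^jk_R=\Pi\cE^j(\zeta_Rh)\in L^2$ for all $j$, so $k_R$ is smooth by elliptic regularity. By (A), $\nabla k_R\in L^2$ and
\begin{equation}\label{eq:QkR}
 \cQ(k_R)=(\cE k_R,k_R)=\bigl(\Pi\cE(\zeta_Rh),\zeta_Rh\bigr).
\end{equation}
Next, \eqref{eq:commute} and \eqref{eq:Ekk} give
\[
 \cE h=-S-\tfrac12|F|^2g+\nabla^2f,\qquad f=V+c^2\Delta\rho.
\]
Here $S\in\cT$ and $df=\cO(r^{-2})$, so Lemma~\ref{lem:projection} yields $\Pi\cE h=-S$.

The tensor $\cE(\zeta_Rh)-\cE h$ is supported in $\{r\geqslant R\}$ and bounded by $Cr^{-3}$. Its $L^2$ norm is thus at most $CR^{-3/2}$, while $\|\zeta_Rh\|\leqslant CR^{1/2}$. Since $\Pi$ does not increase norms, \eqref{eq:QkR} gives
\[
 \bigl|\cQ(k_R)+(S,\zeta_Rh)\bigr|\leqslant CR^{-1}.
\]
By dominated convergence, $\cQ(k_R)\to-\int_M\langle S,h\rangle\,dv$. Since $S$ is TT,
\[
 \langle S,h\rangle=S(K,K)-c^2\,\delta\bigl(S(\nabla\rho,\cdot)\bigr).
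\]
The last term integrates to zero, because $S(\nabla\rho,\cdot)=\cO(r^{-3})$ and $\{r=R\}$ has area at most $CR^2$. We conclude by \eqref{eq:sigma}.
\end{proof}

\begin{proposition}\label{prop:sign}
Suppose $F\not\equiv0$. Then
\[
 (\sigma_+,\sigma_-)=\int_0^\infty\bigl(e^{-t\Delta}|F^+|^2,|F^-|^2\bigr)\,dt.
\]
\end{proposition}

\begin{proof}
For $\varepsilon>0$ let $w_\varepsilon=(\Delta+\varepsilon)^{-1}|F^+|^2$. By (A), $w_\varepsilon$ and $dw_\varepsilon$ lie in $L^2$. By \eqref{eq:sigma}, $(\Delta+\varepsilon)dw_\varepsilon=d|F^+|^2=\Delta\sigma_+$, and hence
\[
 \sigma_+-dw_\varepsilon=\varepsilon(\Delta+\varepsilon)^{-1}\sigma_+.
\]
As $\varepsilon\to0$, the spectral theorem shows that the right-hand side converges in $L^2$ to the projection of $\sigma_+$ onto $\ker\Delta$. This kernel is zero, since its elements are parallel by (A) and $M$ has infinite volume. On the other hand,
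\[
 (dw_\varepsilon,\sigma_-)=(w_\varepsilon,\delta\sigma_-)
 =\int_0^\infty e^{-\varepsilon t}\bigl(e^{-t\Delta}|F^+|^2,|F^-|^2\bigr)\,dt.
\]
The integration by parts is justified by inserting $\zeta_R$, all four factors being in $L^2$. Let $\varepsilon\to0$ and use (B) and monotone convergence.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that neither $W^+$ nor $W^-$ vanishes identically. By Lemma~\ref{lem:half-flat}, neither does $F^+$ nor $F^-$. Then $(\sigma_+,\sigma_-)>0$ by Proposition~\ref{prop:sign} and (B). Proposition~\ref{prop:energy} gives $\cQ(k_R)<0$ for large $R$, so $g$ is unstable.

The converse is classical \cite{HP,DWW}, and we recall the argument. Up to orientation, assume $W^+\equiv0$, so that the bundle $\Lambda^+$ is flat. The map $\alpha\otimes\beta\mapsto\alpha\circ\beta$ is a parallel isometry from $\Lambda^+\otimes\Lambda^-$ onto the trace-free symmetric tensors. On a Ricci-flat manifold it identifies $\mathring{\Rm}$ with $W^+\otimes1+1\otimes W^-$. Thus $\cE$ becomes $\nabla^*\nabla-2(1\otimes W^-)$. By the Weitzenb\"ock formula, this is the Hodge Laplacian on anti-self-dual forms with values in the flat bundle $\Lambda^+$. Hence $\cQ\geqslant0$ on compactly supported trace-free tensors.

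If now $k$ is TT of finite energy, then $\nabla(\zeta_Rk)\to\nabla k$ in $L^2$ and $|\Rm||k|^2$ is integrable. Therefore $\cQ(k)=\lim\cQ(\zeta_Rk)\geqslant0$.
\end{proof}

\section{A remark on compactly supported perturbations}

This section is not needed for Theorem~\ref{thm:main}. Delay \cite{Delay} found compactly supported destabilizing TT tensors on the Schwarzschild--Tangherlini metrics, by applying a fourth-order operator to the cutoff of an explicit tensor. With Lemma~\ref{lem:projection}, his device works here without explicit solutions.

\begin{corollary}\label{cor:compact}
In the unstable case of Theorem~\ref{thm:main}, $\cQ$ is negative on some smooth compactly supported TT tensor.
\end{corollary}

\begin{proof}
Let $\mathring{\mathcal L}\omega$ be the trace-free part of $\mathcal L_{\omega^\sharp}g$. Delay's operator \cite[Section~6]{Delay} is
\[
 P=\cE^2-\mathring{\mathcal L}\bigl(\delta d+\tfrac23d\delta\bigr)\delta.
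\]
It maps trace-free tensors to TT tensors, by \eqref{eq:commute} and the identity $\delta\mathring{\mathcal L}=\delta d+\frac32d\delta$.

The restriction of $\cE$ to $\cT$ is self-adjoint and bounded below, and we have shown that it is not nonnegative. Take $k\neq0$ in its spectral subspace for $(-\infty,0)$. Then $\cE^jk\in L^2$ for all $j$. Interior elliptic estimates, which are uniform in the coordinates of Appendix~\ref{sec:end}, give $\nabla^jk\in L^2$ for all $j$. So the compactly supported TT tensors $P(\zeta_Rk)$ converge in $H^1$ to $Pk=\cE^2k$, and $\cQ(\cE^2k)=(\cE^5k,k)<0$.
\end{proof}

\appendix

\section{Estimates on the ALF end}\label{sec:end}

Cover $L$ by finitely many small flow boxes $U\times I$ of $T$, where $U$ is an open subset of the round sphere and $T=\partial_s$. Since $\mathcal L_T\eta=0$, the form $\eta-ds$ is pulled back from $U$. View $(r_0,\infty)\times U$ as a region of $\mathbb R^3$, with coordinates $x$ and $|x|=r$. Then
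\[
 b=|dx|^2+\eta^2,\qquad \eta=ds+A_i(x)\,dx^i,\qquad \rho=\tfrac12|x|^2,
\]
where the $A_i$ are homogeneous of degree $-1$. By \eqref{eq:ALF}, in the coordinates $(x,s)$ the metric $g$ is Euclidean up to $\cO(r^{-1})$, and its Christoffel symbols are $\cO(r^{-2})$. This gives the estimates listed at the start of Section~\ref{sec:projection}, as well as
\begin{equation}\label{eq:model}
 |\eta|\to1,\qquad \nabla\eta=\cO(r^{-2}),\qquad
 \nabla^2\rho=g-\eta\otimes\eta+\cO(r^{-1}).
\end{equation}

The level set $\{r=R\}$ is connected and has diameter at most $CR$. Integrating along radial lines and within level sets, we see that for $a>0$ and any locally Lipschitz function $\phi$ on the end,
\begin{equation}\label{eq:limit}
 |d\phi|\leqslant Cr^{-1-a}\quad\Longrightarrow\quad
 |\phi-\phi_\infty|\leqslant C'r^{-a}\ \text{ for some constant }\phi_\infty.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
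The bound on $\nabla^3\rho$ follows from \eqref{eq:model}. Since $K$ is bounded, \eqref{eq:Kostant} gives $|\nabla^2K|\leqslant Cr^{-3}$. For a unit vector $X$ at $p$, Taylor's formula along a geodesic of length $\ell$ shows that
\[
 \ell\,|\nabla_XK|\leqslant2\sup_M|K|+\tfrac12\ell^2\sup_{B(p,\ell)}|\nabla^2K|.
\]
Taking $\ell=r(p)/2$, we find that $|\nabla K|\to0$ at infinity. Then \eqref{eq:limit}, applied to $|\nabla K|$, gives $|\nabla K|\leqslant Cr^{-2}$. Differentiating \eqref{eq:Kostant} repeatedly yields $\nabla K=\cO(r^{-2})$.

By \eqref{eq:limit}, the functions $V$ and $\eta(K)$ have limits $V_\infty$ and $c$. The one-form $\xi=\kappa-c\eta$ satisfies $\nabla\xi=\cO(r^{-2})$ and $|\xi|^2\to V_\infty-c^2$. By \eqref{eq:model}, the second derivative of $\rho$ along the flow of $K$ has the same limit:
\[
 K(K\rho)=\nabla^2\rho(K,K)+d\rho(\nabla_KK)\longrightarrow V_\infty-c^2\geqslant0.
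\]
We claim that this limit is zero. As $\Delta V=-|F|^2\not\equiv0$, the strong maximum principle gives $V<V_\infty$ everywhere. For each $p\in M$, the set $\{V\leqslant V(p)\}$ is therefore compact, and it is invariant under the flow of $K$. At a point $q$ maximizing $\rho$ on this set, we have $K(K\rho)(q)\leqslant0$ and $r(q)\geqslant r(p)$. Letting $p\to\infty$ proves the claim.

Thus $|\xi|\to0$, and \eqref{eq:limit} gives $\xi=\cO(r^{-1})$. Finally, by \eqref{eq:model},
\[
 h=(\kappa\otimes\kappa-c^2\eta\otimes\eta)
   +c^2(\nabla^2\rho-g+\eta\otimes\eta)=\cO(r^{-1}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AADNS} S.~Aksteiner, L.~Andersson, M.~Dahl, G.~Nilsson and W.~Simon, \emph{Gravitational instantons with $S^1$ symmetry}, arXiv:2306.14567.

\bibitem{Besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BG} O.~Biquard and P.~Gauduchon, \emph{On toric Hermitian ALF gravitational instantons}, Comm. Math. Phys. \textbf{399} (2023), 389--422.

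\bibitem{BO} O.~Biquard and T.~Ozuch, \emph{Instability of conformally K\"ahler, Einstein metrics}, arXiv:2310.10109.

\bibitem{DWW} X.~Dai, X.~Wang and G.~Wei, \emph{On the stability of Riemannian manifold with parallel spinors}, Invent. Math. \textbf{161} (2005), 151--176.

\bibitem{Delay} E.~Delay, \emph{Compactly supported instability of Riemannian Schwarzschild--Tangherlini metrics}, arXiv:2610.13507.

\bibitem{Grigoryan} A.~Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP Stud. Adv. Math. 47, 2009.

\bibitem{GPY} D.~J.~Gross, M.~J.~Perry and L.~G.~Yaffe, \emph{Instability of flat space at finite temperature}, Phys. Rev. D \textbf{25} (1982), 330--355.

\bibitem{Hawking} S.~W.~Hawking, \emph{Gravitational instantons}, Phys. Lett. A \textbf{60} (1977), 81--83.

\bibitem{HP} S.~W.~Hawking and C.~N.~Pope, \emph{Symmetry breaking by instantons in supergravity}, Nuclear Phys. B \textbf{146} (1978), 381--392.

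\bibitem{KO} D.~Kim and T.~Ozuch, \emph{Ricci flow on ALF manifolds}, preprint, 2025.

\bibitem{LS} M.~Li and S.~Sun, \emph{Gravitational instantons and harmonic maps}, arXiv:2507.15284.

\bibitem{Lichnerowicz} A.~Lichnerowicz, \emph{Propagateurs et commutateurs en relativit\'e g\'en\'erale}, Publ. Math. IH\'ES \textbf{10} (1961), 5--56.

\bibitem{Oz} T.~Ozuch, \emph{Stability of gravitational instantons with a bounded Killing vector field}, arXiv:2608.31008.

\bibitem{Strichartz} R.~S.~Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983), 48--79.

\end{thebibliography}

\end{document}
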